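\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\EHZ{\mathrm{EHZ}}
\def\HZ{\mathrm{HZ}}
\def\ep{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\pagestyle{plain}

\title{Subadditivity of symplectic capacities for coverings and partitions of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the subadditivity conjecture of Akopyan--Karasev--Petrov for every symplectic capacity in every dimension $2n\ge4$, and hence also Irie's stronger conjecture. Subadditivity fails for coverings by two convex bodies and for partitions into four. As $n\to\infty$ it fails by a factor of order at least $\sqrt{\log n}$. We also extend the known positive results: (i) the Ekeland--Hofer--Zehnder capacity is subadditive for all generalized Voronoi partitions and all convex partitions into three pieces, (ii) Irie's inequality for the Hofer--Zehnder capacity of a compact set holds for any number of parallel hyperplanes.
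\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic capacities and subadditivity}

We work on $T^*\R^n$ with the form $\omega=\sum_i dp_i\wedge dq_i$, and identify it with $\C^n$ by $z=p+iq$. A \textit{symplectic capacity} assigns a number $c(S)\in[0,\infty]$ to each $S\subset T^*\R^n$, subject to three conditions:
\begin{itemize}
\item $c$ is monotone under inclusion.
\item $c(\varphi(S))=a\,c(S)$ whenever $\varphi$ is a diffeomorphism with $\varphi^*\omega=a\omega$, $a>0$.
\item The ball $\{|z|\le1\}$ and the cylinder $\{|z_1|\le1\}$ have capacity $\pi$.
\end{itemize}

One example is the Hofer--Zehnder capacity $c_\HZ$. Call $H\in C^\infty_c(T^*\R^n,\R_{\ge0})$ \textit{admissible} if it equals its maximum on a nonempty open set and its flow has no nonconstant orbit of period at most $1$. Then $c_\HZ(S)$ is the supremum of $\max H$ over admissible $H$ supported in $S$.

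A \textit{convex body} is a compact convex set with nonempty interior. On convex bodies $c_\HZ$ agrees with the Ekeland--Hofer--Zehnder capacity $c_\EHZ$, the least action of a closed characteristic on the boundary \cite{HZ}. By Theorem 1.4 of Irie \cite{Irie}, so does the symplectic homology capacity. We put $c_\EHZ=0$ on compact convex sets with empty interior. This paper concerns the following two conjectures.

\begin{conj}[Akopyan--Karasev--Petrov \cite{AKP}, Conjecture 1.1]\label{conj_AKP}
There is a symplectic capacity $c$ such that $c(K)\le\sum_i c(K_i)$ whenever a convex body $K$ is covered by convex bodies $K_1,\dots,K_m$.
\end{conj}

\begin{conj}[Irie \cite{Irie}, Conjecture 1.12]\label{conj_Irie}
All convex bodies $K_1,\dots,K_m$ satisfy $c_\HZ(\bigcup_i K_i)\le\sum_i c_\EHZ(K_i)$.
\end{conj}

The second implies the first with $c=c_\HZ$, which is the form stated in \cite{HK,Irie}. It is shown in \cite{AKP} that this form would imply Ball's real and complex plank theorems. Haim-Kislev (\cite{HK}, Theorem 1.8) proved it for a convex body cut in two by a hyperplane, and studied the case of equality in \cite{HK2}. Irie then removed the convexity assumption on $K$:

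\begin{thm}[\cite{Irie}, Theorem 1.8]\label{thm_Irie}
Let $K\subset T^*\R^n$ be compact, and let $P_1,P_2$ be the closed halfspaces bounded by a hyperplane meeting $\interior K$. Then
\[
c_\HZ(K)\le c_\EHZ(\conv(K\cap P_1))+c_\EHZ(\conv(K\cap P_2)).
\]
\end{thm}

The earlier failures of subadditivity known to us (\cite{AKP}, Section 5.1, and \cite{Irie}, Proposition 1.11) all use nonconvex pieces.

\subsection{Main results}

By a \textit{convex partition} of a convex body $K$ we mean a finite family of convex bodies, called cells, with union $K$ and pairwise disjoint interiors. Our first theorem shows that both conjectures are false. They remain false if one allows only partitions and inserts any constant factor independent of the dimension.

\begin{thm}\label{thm_unbounded}
Let $k\ge1$ and $n\ge3^k$ be integers. There is a convex polytope $K\subset T^*\R^n$ with a convex partition $K_1,\dots,K_m$ such that every symplectic capacity $c$ satisfies
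\[
\sum_{i=1}^m c(K_i)\le\frac{32}{\sqrt k}\,c(K).
\]
\end{thm}

Capacities can differ on convex bodies \cite{HO}, so treating all of them is a stronger statement than treating $c_\EHZ$ alone. For $n=1$ every capacity of a convex body is its area, and Conjecture \ref{conj_AKP} is trivially true. The next two theorems give counterexamples with few pieces in all other dimensions.

\begin{thm}\label{thm_four}
For any $n\ge2$ and $m\ge4$, there is a convex polytope $K\subset T^*\R^n$ with a convex partition $K_1,\dots,K_m$ such that $\sum_i c(K_i)<c(K)$ for every symplectic capacity $c$.
\end{thm}

\begin{thm}\label{thm_two}
For any $n\ge2$, there are a smooth convex body $K\subset T^*\R^n$, which is the image of a ball under a Hamiltonian diffeomorphism, and linear symplectic images $Z_1,Z_2$ of a round cylinder, such that $K\subset Z_1\cup Z_2$ and $c(Z_1)+c(Z_2)<c(K)$ for every symplectic capacity $c$.
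\end{thm}

Thus Conjectures \ref{conj_AKP} and \ref{conj_Irie} fail for $m=2$, with $K_i=K\cap Z_i$. The weaker Conjecture 4.2 of \cite{AKP}, on coverings by convex symplectic cylinders, fails as well.

We turn to positive results. The following terminology is taken from Akopyan--Karasev \cite{AK}, who proved the analogue of Theorem \ref{thm_affine} for relative inradii.

\begin{defn}
A convex partition $K_1,\dots,K_m$ of $K$ is \textit{affine} if there are affine functions $\ell_1,\dots,\ell_m$ with $K_i=\{z\in K\mid \ell_i(z)=\max_j\ell_j(z)\}$.
\end{defn}

Hyperplane cuts are the case $m=2$. Voronoi partitions and power diagrams are affine, and in general they cannot be produced by successive hyperplane cuts.

\begin{thm}\label{thm_affine}
Every affine partition $K_1,\dots,K_m$ of a convex body $K\subset T^*\R^n$ satisfies $c_\EHZ(K)\le\sum_i c_\EHZ(K_i)$.
\end{thm}

As a consequence, the number four in Theorem \ref{thm_four} is optimal.

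\begin{cor}\label{cor_three}
Let $n\ge2$. The capacity $c_\EHZ$ is subadditive for all convex partitions of convex bodies in $T^*\R^n$ into $m$ cells if and only if $m\le3$.
\end{cor}

For nonconvex sets we prove the following, which contains Theorem \ref{thm_Irie} as the case $m=2$. The proof does not use Floer homology.

\begin{thm}\label{thm_parallel}
Let $P_1,\dots,P_m$ be the closed regions into which $m-1$ parallel hyperplanes divide $T^*\R^n$. Every compact $K\subset T^*\R^n$ satisfies
\[
c_\HZ(K)\le\sum_{i=1}^m c_\EHZ(\conv(K\cap P_i)).
\]
\end{thm}

The obvious common generalization of Theorems \ref{thm_affine} and \ref{thm_parallel} is false, even up to a factor depending on $n$.

\begin{prop}\label{prop_fan}
Let $n\ge2$. There are linear functions $\ell_1,\ell_2,\ell_3$ on $T^*\R^n$ with the following property. For every $\ep\in(0,1/2)$ there is a compact set $K$ such that the sets $K_i=K\cap\{\ell_i=\max_j\ell_j\}$ are convex bodies, and every symplectic capacity satisfies $c(K)\ge1/8$ and $c(K_i)\le3\ep/2$.
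\end{prop}

\begin{rem}
We do not determine the true growth in $n$ of the largest ratio $c(K)/\sum_i c(K_i)$ for convex $K$; Theorem \ref{thm_unbounded} is only a lower bound. Our coverings do not come from planks, so they do not decide Bang's affine plank conjecture or the plank conjectures in Section 2 of \cite{AKP}.
\end{rem}

\subsection{Structure of this paper}

Section 2 collects standard tools. Section 3 proves Theorem \ref{thm_four} and then iterates the construction to obtain Theorem \ref{thm_unbounded}. Theorem \ref{thm_two} is proved in Section 4. These counterexamples are perturbations of coverings for which equality holds. A strategy of this kind was used in \cite{OAI} for a Euclidean problem on cylinder coverings of a tetrahedron. Section 5 proves Theorem \ref{thm_affine} and Corollary \ref{cor_three} by averaging over Eulerian tours. Theorem \ref{thm_parallel} and Proposition \ref{prop_fan} are proved in Sections 6 and 7.

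\section{Preliminaries}

Hamiltonian vector fields are defined by $\omega(X_h,\cdot)=-dh$. The Poisson bracket is $\{f,f'\}=\omega(X_f,X_{f'})$, so that $\{p_i,q_i\}=1$. The bracket of two affine functions is a constant. In Sections 2--4 and 7, $c$ is an arbitrary symplectic capacity.

\subsection{Triangles and balls}

\begin{lem}\label{lem_triangle}
Let $f,f'$ be affine functions with $\{f,f'\}=\kappa>0$, and let $s>0$. If $f\ge0$, $f'\ge0$ and $f+f'\le s$ on a set $S$, then $c(S)\le s^2/(2\kappa)$.
\end{lem}

\begin{proof}
The pair $(f/\kappa,f')$ is the first conjugate pair of an affine symplectic coordinate system. So $S$ lies in the cylinder over a triangle of area $s^2/(2\kappa)$. An area-preserving diffeomorphism of the plane moves this triangle into any disk of larger area.
\end{proof}

On a plane with coordinate $z_0=p_0+iq_0$, put
\[
u_1=p_0,\qquad u_2=q_0,\qquad u_3=-p_0-q_0,\qquad g=-3\min_j u_j .
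\]
Indices of such triples are read modulo $3$. We have $\sum_j u_j=0$ and $\{u_j,u_{j+1}\}=1$, and $\{g\le r\}$ is a triangle of area $r^2/2$.

Write $\mu(z)=\pi|z|^2$ and $\mathbb D=\{z\in\C\mid\mu(z)<1\}$. For every $\eta>0$ there are symplectic embeddings $\tau,\sigma:\mathbb D\to T^*\R$ with
\begin{equation}\label{eq_planar}
\tfrac12 (g\circ\tau)^2\le\mu+\eta,\qquad 0\le q\circ\sigma\le\mu+\eta,\qquad 0\le p\circ\sigma\le1 .
\end{equation}
They send the centered circle enclosing area $a$ to a smooth curve approximating the boundary of the triangle $\{g^2/2\le a\}$, respectively of the rectangle $[0,a]\times[0,1]$. This construction, and the use of products of such maps to embed balls, are standard; see Traynor \cite{Traynor} and Section 3.1 of \cite{Schlenk}. Since $g\le(1+g^2)/2$, we get
\begin{equation}\label{eq_tau}
g\circ\tau\le\tfrac12+\mu+\eta .
\end{equation}

A symplectic embedding of a neighborhood of a closed ball agrees on that ball with a symplectomorphism of $T^*\R^n$ (extension after restriction, see \cite{EH,Schlenk}). Hence $c(S)\ge a$ if such an embedding takes $\{\mu\le a\}\subset\C^n$ into $S$.

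\subsection{Clarke's formula}

For a convex body $C$ and a loop $y$, set
\[
A(y)=\int_y p\cdot dq,\qquad L_C(y)=\int\max_{z\in C}\omega(z,\dot y(t))\,dt .
\]
Both are unchanged when $y$ is translated or monotonically reparametrized. Clarke's dual action principle (\cite{Clarke}; for this form see \cite{AO} and Section 2 of \cite{HK2}) says that
\begin{equation}\label{eq_Clarke}
c_\EHZ(C)=\inf\Big\{\frac{L_C(y)^2}{4A(y)}\ \Big|\ y\in W^{1,2}(S^1,T^*\R^n),\ A(y)>0\Big\}.
\end{equation}
By density, polygonal loops suffice.

A \textit{word} is a finite sequence $W=(f_1,\dots,f_N)$ of affine functions, called its letters. Put $\Omega(W)=\sum_{j<k}\{f_j,f_k\}$. Reversing a word changes the sign of $\Omega$. We call $W$ \textit{closed} if $\sum_j f_j$ is a constant, which we denote by $t(W)$. For closed words, $\Omega$ is invariant under cyclic permutations. The next lemma is a variant of Haim-Kislev's formula (\cite{HK}, Theorem 1.1).

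\begin{lem}\label{lem_word}
$c_\EHZ(C)$ is the infimum of $t(W)^2/(2\Omega(W))$ over closed words $W$ with $\Omega(W)>0$ whose letters are nonnegative on $C$.
\end{lem}

\begin{proof}
Write $f_j=a_j-\omega(\cdot,v_j)$. Then $\{f_j,f_k\}=\omega(v_j,v_k)$, and $f_j\ge0$ on $C$ means $a_j\ge\max_C\omega(\cdot,v_j)$. The word is closed exactly when $v_1,\dots,v_N$ are the successive edges of a polygonal loop $y$. In that case $\Omega(W)=2A(y)$ and $t(W)=\sum_j a_j\ge L_C(y)\ge 0$, with $t(W)=L_C(y)$ for the smallest permitted $a_j$. Now apply \eqref{eq_Clarke}.
\end{proof}

\section{Proofs of Theorems \ref{thm_unbounded} and \ref{thm_four}}

Both proofs use the following subdivision, which has the shape of a pinwheel.

\begin{lem}\label{lem_pinwheel}
Let $w_1,w_2,w_3$ be nonconstant affine functions whose sum is nonnegative on a set $C$. Then the four sets
\[
C\cap\{w_1,w_2,w_3\ge0\},\qquad C\cap\{w_j\le0\le w_{j+1}\}\quad(j=1,2,3)
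\]
cover $C$ and have pairwise disjoint interiors.
\end{lem}

\begin{proof}
At a point of $C$ outside the first set, some but not all of the $w_j$ are negative. So $w_j<0\le w_{j+1}$ for some $j$. Any two of the four sets lie on opposite sides of one of the hyperplanes $\{w_j=0\}$.
\end{proof}

It suffices to prove each theorem in the lowest dimension stated. Indeed, we bound the cells by Lemma \ref{lem_triangle}, and we bound $K$ by embedding balls of capacity less than $1/2$. Both bounds persist when all the sets are multiplied by a cube $[-1,1]^{2d}$.

\subsection{Proof of Theorem \ref{thm_four}}

Use coordinates $(z_0,q,p)$ on $T^*\R^2$, and let
\[
K=\{g(z_0)+q\le1,\quad q\ge0,\quad 0\le p\le1\}.
\]
This is a prism over a tetrahedron. By \eqref{eq_planar} and \eqref{eq_tau}, $\tau\times\sigma$ embeds the ball $\{\mu\le1/2-2\eta\}$ into $K$. Hence $c(K)\ge1/2$.

For $\delta>0$ put $w_j=u_j-u_{j-1}+3\delta p$. Then
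\[
w_1+w_2+w_3=9\delta p,\qquad w_{j+1}-w_j=-3u_j,\qquad\{w_j,w_{j+1}\}=3 .
\]
Lemma \ref{lem_pinwheel} divides $K$ into $K_0=K\cap\{w_1,w_2,w_3\ge0\}$ and $K_j=K\cap\{w_j\le0\le w_{j+1}\}$. All four have nonempty interior.

On $K_j$ the functions $w_{j+1}$ and $q-w_j$ are nonnegative. Their sum is $q-3u_j\le1$, and their bracket is $3+3\delta$. On $K_0$ the functions $w_1,w_2$ are nonnegative with sum at most $9\delta$. Lemma \ref{lem_triangle} gives
\[
c(K_j)\le\frac1{6(1+\delta)}\quad(j=1,2,3),\qquad c(K_0)\le\frac{27}{2}\delta^2 .
\]
Cut $K_0$ into $m-3$ convex polytopes in any way. The resulting $m$ cells have total capacity at most
\[
\frac12\Big(\frac1{1+\delta}+27(m-3)\delta^2\Big),
\]
which is less than $1/2$ for small $\delta$. For $m=4$ one can take $\delta=1/30$. \qed

\subsection{The polytope for Theorem \ref{thm_unbounded}}

We now repeat the subdivision inside each of the three outer cells, to depth $k$. Each subdivision gets its own conjugate pair $(q,p)$. It also gets a second pair $(q',p')$, where $q'$ is an upper bound for $q$ that Poisson commutes with all the cutting functions.

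Let $\mathcal T_l=\{1,2,3\}^l$, so that $\mathcal T_0=\{\emptyset\}$, and let $\mathcal T=\mathcal T_0\cup\dots\cup\mathcal T_{k-1}$. We write $\alpha j$ for the sequence $\alpha$ followed by $j$, and $\beta\succeq\alpha$ if $\beta$ begins with $\alpha$ (possibly $\beta=\alpha$). Since $1+2|\mathcal T|=3^k$, for $n=3^k$ we can name the coordinates of $T^*\R^n$ as
\[
z_0,\qquad(q_\alpha,p_\alpha),\quad(q'_\alpha,p'_\alpha)\qquad(\alpha\in\mathcal T).
\]
Define
\[
K=\Big\{g(z_0)+\sum_{\alpha\in\mathcal T}q'_\alpha\le1,\quad 0\le q_\alpha\le q'_\alpha,\quad p_\alpha,p'_\alpha\in[0,1]\ \ (\alpha\in\mathcal T)\Big\}.
\]

\begin{lem}\label{lem_ball}
$c(K)\ge1/2$.
\end{lem}

\begin{proof}
On $\mathbb D\times T^*\R$, with coordinates $(z,q',p')$, let $T$ be the time-one map of the Hamiltonian $p'(\mu(z)+\eta)$. It preserves $\mu(z)$ and $p'$, and it increases $q'$ by $\mu(z)+\eta$. Consider the symplectic embedding
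\[
\Sigma=(\sigma\times\mathrm{id})\circ T\circ(\mathrm{id}\times\sigma):\mathbb D\times\mathbb D\to T^*\R\times T^*\R .
\]
By \eqref{eq_planar}, the point $(q,p,q',p')=\Sigma(z,z')$ satisfies $p,p'\in[0,1]$ and
\[
0\le q\le\mu(z)+\eta\le q'\le\mu(z)+\mu(z')+2\eta .
\]
By \eqref{eq_tau}, the product of $\tau$ with one copy of $\Sigma$ for each $\alpha\in\mathcal T$ therefore embeds the ball $\{\mu\le1/2-n\eta\}$ into $K$. Let $\eta\to0$.
\end{proof}

\subsection{The partition}

Fix numbers $1=\rho_0<\rho_1<\dots<\rho_k$, and put $\delta_l=\rho_{l+1}-\rho_l$. For $0\le l\le k$ and $\alpha\in\mathcal T_l$, let
\[
s_\alpha=1-3^l\sum_{\beta\in\mathcal T,\ \beta\succeq\alpha}q'_\beta .
\]
If $l=k$ then $s_\alpha=1$. If $l<k$ then
\begin{equation}\label{eq_s}
\tfrac13(s_{\alpha1}+s_{\alpha2}+s_{\alpha3})=s_\alpha+3^lq'_\alpha .
\end{equation}

By induction on $l$, we construct for each $\alpha\in\mathcal T_l$ a convex polytope $K_\alpha\subset K$ and affine functions $f^\alpha_1,f^\alpha_2,f^\alpha_3$ with these properties:
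\begin{enumerate}
\item[(a):] $f^\alpha_j\ge0$ on $K_\alpha$ for each $j$.
\item[(b):] $f^\alpha_1+f^\alpha_2+f^\alpha_3=s_\alpha$.
\item[(c):] $\{f^\alpha_j,f^\alpha_{j+1}\}=3^l\rho_l$ for each $j$.
\item[(d):] $f^\alpha_j$ depends only on $z_0$, on the $q'_\beta$ with $\beta\in\mathcal T$, and on the $(q_\beta,p_\beta)$ with $\beta$ of length less than $l$.
\end{enumerate}

Start with $K_\emptyset=K$ and $f^\emptyset_j=u_j+s_\emptyset/3$. Given the data for $\alpha\in\mathcal T_l$ with $l<k$, put
\[
h_j=\tfrac13s_{\alpha j}-f^\alpha_j,\qquad w_j=h_{j-1}-h_j+3\delta_lp_\alpha .
\]
By (b) and \eqref{eq_s}, $h_1+h_2+h_3=3^lq'_\alpha$. By (d), each $f^\alpha_j$ commutes with $q_\alpha$, with $p_\alpha$ and with all $q'_\beta$. In particular $\{h_j,h_{j+1}\}=3^l\rho_l$. It follows that
\begin{align}
w_1+w_2+w_3&=9\delta_lp_\alpha,\label{eq_w1}\\
w_{j+1}-w_j&=3h_j-3^lq'_\alpha=s_{\alpha j}-3f^\alpha_j-3^lq'_\alpha,\label{eq_w2}\\
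\{w_j,w_{j+1}\}&=3^{l+1}\rho_l.\label{eq_w3}
\end{align}
By \eqref{eq_w1}, Lemma \ref{lem_pinwheel} divides $K_\alpha$ into
\[
C_\alpha=K_\alpha\cap\{w_1,w_2,w_3\ge0\},\qquad K_{\alpha j}=K_\alpha\cap\{w_j\le0\le w_{j+1}\}\quad(j=1,2,3).
\]
Define
\[
f^{\alpha j}_1=w_{j+1},\qquad f^{\alpha j}_2=3^lq_\alpha-w_j,\qquad f^{\alpha j}_3=3f^\alpha_j+3^l(q'_\alpha-q_\alpha).
\]
Property (a) holds because $0\le q_\alpha\le q'_\alpha$ on $K$. Property (b) is \eqref{eq_w2}, and (d) is clear. By \eqref{eq_w3},
\[
\{f^{\alpha j}_1,f^{\alpha j}_2\}=3^{l+1}\delta_l\{p_\alpha,q_\alpha\}+\{w_j,w_{j+1}\}=3^{l+1}\rho_{l+1}.
\]
The other two brackets in (c) equal this one, since the sum $s_{\alpha j}$ of the three functions commutes with each of them. This completes the induction.

The sets $C_\alpha$ $(\alpha\in\mathcal T)$ and $K_\alpha$ $(\alpha\in\mathcal T_k)$ cover $K$ and have disjoint interiors. After discarding any with empty interior, they form a convex partition of $K$. Apply Lemma \ref{lem_triangle} to $w_1,w_2$ on $C_\alpha$ and to $f^\alpha_1,f^\alpha_2$ on $K_\alpha$:
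\[
c(C_\alpha)\le\frac{(9\delta_l)^2}{2\cdot3^{l+1}\rho_l}\quad(\alpha\in\mathcal T_l,\ l<k),\qquad c(K_\alpha)\le\frac1{2\cdot3^k\rho_k}\quad(\alpha\in\mathcal T_k).
\]
So the total capacity of the cells is at most
\begin{equation}\label{eq_total}
\frac12\Big(\frac1{\rho_k}+27\sum_{l=0}^{k-1}\frac{\delta_l^2}{\rho_l}\Big).
\end{equation}
Take $\rho_l=(1+\theta l)^2$ with $\theta=k^{-3/4}/4$. Then $\delta_l=2\theta(1+\theta l)+\theta^2\le3\theta\sqrt{\rho_l}$. The expression in parentheses in \eqref{eq_total} is therefore at most
\[
\frac1{\theta^2k^2}+243\,\theta^2k=\Big(16+\frac{243}{16}\Big)\frac1{\sqrt k}<\frac{32}{\sqrt k}.
\]
Together with Lemma \ref{lem_ball}, this proves Theorem \ref{thm_unbounded}. \qed

\section{Proof of Theorem \ref{thm_two}}

First let $n=2$. Write $z_j=\sqrt{2I_j}\,e^{i\theta_j}$, so that $\omega=\sum_j dI_j\wedge d\theta_j$, and put
\[
S=I_1+I_2,\qquad D=I_1-I_2,\qquad v=\theta_1+\theta_2 .
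\]
The ball $B=\{S\le2\}$ has capacity $4\pi$. It is covered by the two cylinders $\{I_j\le1\}$, each of capacity $2\pi$. We perturb both the cylinders and the ball, using parameters $\delta\in(0,1/6)$ and $b\in(0,1/2)$. All $O(\cdot)$ terms are uniform on $\{S\le3\}$.

\textbf{Step 1.} Let
\[
H_1=\frac{|z_1+b\bar z_2|^2}{2(1-b^2)},\qquad H_2=\frac{|z_2-b\bar z_1|^2}{2(1-b^2)}.
\]
The real and imaginary parts of $z_1+b\bar z_2$ have bracket $1-b^2$, and the same holds for $z_2-b\bar z_1$. Hence $\{H_j\le r\}$ is a linear symplectic image of a round cylinder of capacity $2\pi r$. Expanding the squares gives
\begin{equation}\label{eq_H}
H_1+H_2=S+O(b^2),\qquad H_1-H_2=D+2b\re(z_1z_2)+O(b^2).
\end{equation}

\textbf{Step 2.} Choose smooth functions $\chi,\chi_0:\R\to[0,1]$ such that $\chi$ is supported in $(-1,1)$ and equals $1$ near $0$, while $\chi_0$ is supported in $(1,3)$ and equals $1$ on $[3/2,5/2]$. The function
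\[
h=-\frac\delta2\,\chi_0(S)\chi(D)\,(D\sin v+b\sin2v)
\]
has compact support in $\{z_1z_2\ne0\}$, so it is smooth on $\C^2$. Let $\Phi$ be its time-one map, and put $K=\Phi(B)$. Then $c(K)=4\pi$. As $\delta\to0$, $\Phi$ tends to the identity in $C^2$, uniformly in $b$. We fix $\delta$ so small that $K$ is convex for all $b$.

On $\{3/2\le S\le5/2\}$ the flow of $h$ preserves $D$ and $v$, and
\[
\dot S=\psi:=\delta\chi(D)(D\cos v+2b\cos2v).
\]
Since $|\psi|<1/2$, we get $\partial K=\{S>3/2,\ S=2+\psi\}$. Thus every point of $K$ with $S>3/2$ satisfies $S-2\le\psi$.

\textbf{Step 3.} We claim that $\min(H_1,H_2)<1$ on $K$ when $b$ is small. Suppose that $H_1,H_2\ge1$ at some point of $K$. Then $H_1+H_2-2\ge|H_1-H_2|$ there. By \eqref{eq_H} we have $S>3/2$, and
\begin{equation}\label{eq_squeeze}
|D+2b\re(z_1z_2)|-O(b^2)\le S-2\le\psi .
\end{equation}
Since $\psi\le\delta(|D|+2b)$, this forces $D=O(b)$ and $S=2+O(b)$. Consequently $\chi(D)=1$, and
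\[
\re(z_1z_2)=\sqrt{S^2-D^2}\,\cos v=2\cos v+O(b).
\]
Put $D'=D+4b\cos v$. The identity $\cos2v=2\cos^2v-1$ gives $\psi=\delta(D'\cos v-2b)$. So \eqref{eq_squeeze} yields
\[
|D'|-O(b^2)\le\delta|D'|-2\delta b,
\]
which is impossible for small $b$. This proves the claim.

By compactness there is $r<1$ such that $Z_1=\{H_1\le r\}$ and $Z_2=\{H_2\le r\}$ cover $K$. Their total capacity is $4\pi r<c(K)$.

For $n>2$, let $K$ be the image of the ball $\{|z|\le2\}\subset\C^n$ under $\Phi\times\mathrm{id}$. It is convex for small $\delta$, and it projects onto $\Phi(B)\subset\C^2$. The same two inequalities $H_j\le r$ then define the required cylinders. \qed

\section{Proof of Theorem \ref{thm_affine}}

We combine nearly optimal words for the cells into one word for $K$. For two cells this is Haim-Kislev's method \cite{HK}. With more cells, the letters coming from the interior walls do not cancel in pairs, and we use an averaging argument to order the remaining letters.

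\subsection{Merging words along Eulerian tours}

Let $G$ be a finite, strongly connected directed multigraph without loops on $\{1,\dots,m\}$, $m\ge2$, in which every vertex has equal indegree and outdegree. Let $\ell_1,\dots,\ell_m$ be affine functions. For an edge $e$ from $i$ to $j$, put $v(e)=i$ and $w_e=\ell_i-\ell_j$. Note that $\sum_e w_e=0$.

\begin{lem}\label{lem_merge}
For each vertex $i$, let $W_i$ be a closed word consisting, in some order, of one letter $w_e$ for each edge $e$ leaving $i$ and of further letters, called outer letters. Then the outer letters of $W_1,\dots,W_m$ can be arranged into a closed word $W$ with
\[
t(W)=\sum_i t(W_i),\qquad\Omega(W)\ge\sum_i\Omega(W_i).
\]
\end{lem}

\begin{proof}
Every arrangement is closed with the stated value of $t$, because $\sum_e w_e=0$. From now on only brackets matter, so we regard affine functions modulo constants.

\textbf{Step 1.} Permute each $W_i$ cyclically so that it begins with a letter $w_e$. For an edge $e$ leaving $i$, let $e^+$ be the edge that follows it in the cyclic order given by $W_i$. Let $B_e$ be the possibly empty block of outer letters between $w_e$ and $w_{e^+}$, and let $b_e$ be its sum. Let $y_e$ be the sum of the letters of $W_i$ up to and including $w_e$. Then
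\begin{equation}\label{eq_y}
y_{e^+}=y_e+b_e+w_{e^+},\qquad\sum_{v(e)=i}(w_e+b_e)=0 .
\end{equation}
With $\Omega_0=\sum_e\Omega(B_e)$, we have
\begin{equation}\label{eq_sumOmega}
\sum_i\Omega(W_i)=\Omega_0+\sum_e\{y_e,w_e+b_e\}.
\end{equation}

\textbf{Step 2.} We use the rotor-router walk of \cite{PDDK}. A \textit{state} is a pair $s=(v,\rho)$, where $v$ is a vertex and $\rho$ selects an outgoing edge $\rho(i)$ at every vertex $i$, such that the edges $\rho(i)$ with $i\ne v$ form a spanning tree directed towards $v$. Write $v(s)=v$ and $e(s)=\rho(v)$. The \textit{successor} $s'$ of $s$ is obtained by replacing $\rho(v)$ with $e(s)^+$ and then moving $v$ to the head of $e(s)^+$.

States are called unicycles in \cite{HLMPPW}. By Section 3 and Lemma 4.9 of that paper, $s\mapsto s'$ is a permutation of the states, and along each of its orbits the vertex $v$ traverses every edge of $G$ exactly once. So $s\mapsto e(s)$ is a bijection from each orbit onto the set of edges. Let $M\ge1$ be the number of orbits.

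Concatenating the blocks $B_{e(s)}$ along an orbit $O$ gives an arrangement $W_O$ of all the outer letters. Put
\[
Y(s)=\ell_{v(s)}+\sum_i y_{\rho(i)} .
\]
Since $w_{e(s)^+}=\ell_{v(s)}-\ell_{v(s')}$, equation \eqref{eq_y} gives
\begin{equation}\label{eq_Y}
Y(s')=Y(s)+b_{e(s)} .
\end{equation}
Thus $Y(s)$ differs by a fixed function from the sum of the blocks of $W_O$ preceding $B_{e(s)}$. As $\sum_e b_e=0$, it follows that $\Omega(W_O)=\Omega_0+\sum_{s\in O}\{Y(s),b_{e(s)}\}$.

\textbf{Step 3.} For a given edge $e$, the $M$ states with $e(s)=e$ correspond to the spanning trees directed towards $v(e)$. Hence the mean of $Y$ over these states is $y_e+r_{v(e)}$, where the function $r_v$ depends only on the vertex $v$. The mean of $\Omega(W_O)$ over all orbits is therefore
\[
\overline\Omega=\Omega_0+\sum_e\{y_e+r_{v(e)},b_e\}.
\]
Using \eqref{eq_y}, \eqref{eq_sumOmega} and \eqref{eq_Y}, and reindexing by the permutations $e\mapsto e^+$ and $s\mapsto s'$, we compute
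\begin{align*}
\sum_i\Omega(W_i)-\overline\Omega
&=\sum_e\{y_e+r_{v(e)},w_e\}
=\sum_e\{y_e+r_{v(e)}+b_e,\,w_{e^+}\}\\
&=\frac1M\sum_s\{Y(s'),\,\ell_{v(s)}-\ell_{v(s')}\}
=\frac1M\sum_s\{Y(s')-Y(s),\,\ell_{v(s)}\}\\
&=\sum_e\{b_e,\ell_{v(e)}\}
=-\sum_e\{w_e,\ell_{v(e)}\}=:R .
\end{align*}
The number $R$ depends only on $G$ and the $\ell_i$.

If $R\le0$, some $W_O$ satisfies the required inequality. If $R>0$, apply the same computation to the reversed words $W_i$. The mean is then $-\sum_i\Omega(W_i)-R$, so some arrangement has $\Omega\le-\sum_i\Omega(W_i)$. Its reverse is the required word.
\end{proof}

\subsection{Proof of Theorem \ref{thm_affine}}

Let $m\ge2$, let $\ell_1,\dots,\ell_m$ define the partition, and let $\ep>0$. By Lemma \ref{lem_word} there are closed words $W_i$, with letters nonnegative on $K_i$, such that
\begin{equation}\label{eq_near}
\Omega(W_i)>0,\qquad\frac{t(W_i)^2}{2\Omega(W_i)}<c_\EHZ(K_i)+\ep .
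\end{equation}
We modify these words in three steps, keeping them closed and preserving \eqref{eq_near}.

\textbf{Step 1.} On $\interior K_i$ we have $\ell_i>\ell_j$ for all $j\ne i$. So the Lagrange multiplier theorem for convex programs writes each letter of $W_i$ as
\[
f+\sum_{j\ne i}a_j(\ell_i-\ell_j),\qquad a_j\ge0,\quad f\ge0\text{ on }K .
\]
Replacing a letter $f'+f''$ by the two letters $f',f''$ changes $\Omega$ by $\pm\{f',f''\}$, according to their order. We can therefore split letters without decreasing $\Omega$. So we may assume that each letter of $W_i$ is either an outer letter, nonnegative on $K$, or a wall letter $a(\ell_i-\ell_j)$ with $a>0$.

\textbf{Step 2.} Insert into $W_i$ a small wall letter for each $j\ne i$, and perturb all wall coefficients to positive rational numbers. This changes the sum of the letters by a small affine function $\phi$. Appending the outer letter $\max_K\phi-\phi$ makes the word closed again. If the changes are small enough, \eqref{eq_near} still holds.

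\textbf{Step 3.} Let $a_{ij}>0$ be the total coefficient of the wall letters of $W_i$ belonging to $j$. The irreducible Markov chain with rates $a_{ij}$ has a positive rational invariant measure $(\pi_i)$, that is,
\[
\sum_{j\ne i}\pi_ia_{ij}=\sum_{j\ne i}\pi_ja_{ji}\qquad(1\le i\le m).
\]
Multiply all letters of $W_i$ by $\pi_i$; this does not change the ratio in \eqref{eq_near}. After scaling $(\pi_i)$, all wall coefficients are integers. Split each wall letter into consecutive copies of $\ell_i-\ell_j$, and draw one edge from $i$ to $j$ for each copy. The resulting multigraph is strongly connected, with equal indegree and outdegree at each vertex.

Lemma \ref{lem_merge} now gives a closed word whose letters are nonnegative on $K$. By Lemma \ref{lem_word} and the Cauchy--Schwarz inequality,
\[
c_\EHZ(K)\le\frac{\big(\sum_i t(W_i)\big)^2}{2\sum_i\Omega(W_i)}\le\sum_i\frac{t(W_i)^2}{2\Omega(W_i)}<\sum_i c_\EHZ(K_i)+m\ep .
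\]
Let $\ep\to0$. \qed

\subsection{Proof of Corollary \ref{cor_three}}

Theorem \ref{thm_four} handles $m\ge4$, and partitions with $m\le2$ are affine. Let $K_1,K_2,K_3$ be a convex partition of $K$. If a hyperplane separates one cell from the other two, apply the case $m=2$ twice. Assume there is no such hyperplane. We show that the partition is then affine.

Choose nonconstant affine functions $w_i$ with $w_i\ge0$ on $K_i$ and $w_i\le0$ on $K_{i+1}$. Any two cells meet in $\interior K$. Indeed, suppose that $K_1$ and $K_3$ do not. The connected set $\interior K\cap\{w_1>0\}$ misses $K_2$ and meets $K_1$, so it misses $K_3$. Then $\{w_1=0\}$ separates $K_1$ from the other cells, a contradiction.

Pick a point of $\interior K$ in each pairwise intersection, and let $\Delta$ be the convex hull of these three points. By a theorem of Klee \cite{Klee}, three pairwise intersecting compact convex sets with convex union have a common point. Applied to the sets $K_i\cap\Delta$, this gives a point of $\interior K$ at which all $w_i$ vanish.

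No point of $K$ makes all $w_i$ positive. By scaling about the common zero, no point of $T^*\R^n$ does. Hence $\sum_i\lambda_iw_i=0$ for some $\lambda_i\ge0$, not all zero. If, say, $\lambda_3=0$, then $w_1$ is a negative multiple of $w_2$, and $\{w_2=0\}$ separates $K_2$ from the other cells. So all $\lambda_i$ are positive.

Choose $\ell_i$ with $\ell_i-\ell_{i+1}=\lambda_iw_i$. Then $K_i\subset K\cap\{\ell_i=\max_j\ell_j\}$. The sets on the right are convex bodies with disjoint interiors, and the $K_i$ cover $K$, so equality holds. Theorem \ref{thm_affine} now applies. \qed

\section{Proof of Theorem \ref{thm_parallel}}

We follow Irie's idea (\cite{Irie}, Sections 5 and 6) of using dilated and translated projections of optimal loops to the base $\R^n$. Here $m$ such loops are joined in a chain. In place of symplectic homology we use a minimax of Ekeland--Hofer type, which needs no contact type hypothesis.

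\subsection{A minimax bound for $c_\HZ$}

Let $S^1=\R/\Z$. Split $E=H^{1/2}(S^1,\C^n)$ as $E^+\oplus E^0\oplus E^-$ according to the sign of the frequencies. We use the usual norm, for which $A(x)=\frac12(\|x^+\|^2-\|x^-\|^2)$. Let $S^+$ be the unit sphere of $E^+$.

Let $\mathcal F$ be the set of smooth $F:\C^n\to\R_{\ge0}$ that vanish on a nonempty open set and equal $a|z|^2+b$ outside a compact set, for some $a\in\R_{>0}\setminus\pi\Z$ and $b\in\R$. Put $\mathcal A_F(x)=A(x)-\int F(x(t))\,dt$. We need the following standard facts (\cite{EH}; \cite{HZ}, Chapter 3 and Section 5.2).
\begin{itemize}
\item $\mathcal A_F$ is $C^1$ on $E$ and satisfies the Palais--Smale condition. Its critical points are the $1$-periodic orbits of $X_F$, and its set of critical values is nowhere dense.
\item The upward gradient flow of $\mathcal A_F$ is complete. It has the form $e^sx^++x^0+e^{-s}x^-+k(s,x)$, where $k$ is continuous and maps bounded sets to precompact sets.
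\end{itemize}

Let $\mathcal G$ be the set of end maps $h_1$ of homotopies $h_t:S^+\to E$, $0\le t\le1$, of the form
\[
h_t(x)=r(t)x+k(t,x),\qquad A(h_t(x))>0 .
\]
Here $r$ is continuous and positive, $k$ is continuous with precompact image, $r(0)=1$ and $k(0,\cdot)=0$. Define
\[
\nu(F)=\sup_{h\in\mathcal G}\ \inf_{x\in S^+}\mathcal A_F(h(x)).
\]

If $F$ vanishes near $z_*$, then $F\le C|z-z_*|^3$ for some $C$. Since $E$ embeds in $L^3$, we get $\mathcal A_F(z_*+rx)\ge r^2/2-C'r^3$ for $x\in S^+$. Hence $\nu(F)>0$. Because $A\ge\mathcal A_F$, the upward gradient flow preserves the set of $h\in\mathcal G$ with $\inf\mathcal A_F\circ h>0$. By the minimax principle, $\nu(F)$ is a critical value of $\mathcal A_F$ whenever it is finite.

The next lemma is a familiar type of action selector argument; compare \cite{FGS}.

\begin{lem}\label{lem_HZ}
If $F\in\mathcal F$ vanishes near a compact set $K$, then $c_\HZ(K)\le\nu(F)$.
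\end{lem}

\begin{proof}
We may assume $\nu(F)<\infty$. Let $H$ be admissible and supported in $K$, with $M=\max H>0$. For $s\in[0,1]$ the function $F_s=F+s(M-H)$ lies in $\mathcal F$. The value $\nu(F_s)$ is finite, positive and Lipschitz in $s$.

A $1$-periodic orbit of $F_s$ that meets $\supp H$ is an orbit of $-sH$. It is therefore constant, and its action is nonpositive. Every other orbit is an orbit of $F$, with action lowered by $sM$. So $\nu(F_s)+sM$ is a critical value of $\mathcal A_F$. It is continuous in $s$, hence constant, and $\nu(F)=\nu(F_1)+M>M$.
\end{proof}

\subsection{Chains of loops}

After a linear symplectic change of coordinates, $P_i=\{q_1\in I_i\}$, where $I_1,\dots,I_m$ are consecutive closed intervals covering $\R$ in increasing order. Fix $\ep>0$. Choose convex bodies $C_i$ with $K\cap P_i\subset\interior C_i$, and by \eqref{eq_Clarke} polygonal loops $y_i$ with $A(y_i)>0$, such that
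\begin{equation}\label{eq_yi}
\frac{L_{C_i}(y_i)^2}{4A(y_i)}<c_\EHZ(\conv(K\cap P_i))+\ep .
\end{equation}
After perturbing, translating and scaling $y_i$, we may assume that $y_i$ starts at the origin and that $q_1\circ y_i$ has range $[0,1]$.

Divide $[0,1]$ into $2m$ equal intervals, and let $J_i$ be the union of the $i$-th and the $(2m+1-i)$-th. Parametrize $y_i$ piecewise linearly as follows. During the first of these two intervals it runs from the origin to a point where $q_1=1$. During the second it completes the loop. At other times it does not move.

Write $y_i=(\gamma_i,\eta_i)$ for the $q$- and $p$-components. The loops $\gamma_i$ are linearly independent modulo constants, since they move at different times. For $s\ge0$ and $\xi\in\R^n$, let $s_i$ be the length of $[\xi_1,\xi_1+s]\cap I_i$, so that $\sum_i s_i=s$. Put
\[
\gamma_{s,\xi}=\xi+\sum_i s_i\gamma_i .
\]
On $J_i$ this loop equals $\xi+\sum_{j<i}s_j\gamma_j(1/2)+s_i\gamma_i$, and each $\gamma_j(1/2)$ has first coordinate $1$. Therefore
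\begin{equation}\label{eq_slab}
s_i>0,\ t\in J_i\quad\Longrightarrow\quad q_1(\gamma_{s,\xi}(t))\in I_i .
\end{equation}
Let $\pr:E\to Q:=H^{1/2}(S^1,\R^n)$ denote the $q$-component.

\begin{lem}\label{lem_link}
For every $h\in\mathcal G$ there are $x\in S^+$, $s>0$ and $\xi\in\R^n$ with $\pr h(x)=\gamma_{s,\xi}$.
\end{lem}

\begin{proof}
Take a homotopy $h_t$ as in the definition of $\mathcal G$. On the closure of
\[
U=\{1/2<\|x\|<2,\ 0<s<R,\ |\xi|<R\}\subset E^+\times\R\times\R^n
\]
define maps to $Q\times\R$ by
\[
\Psi_t(x,s,\xi)=\Big(\pr x+\frac{\pr k(t,x/\|x\|)-\gamma_{s,\xi}}{r(t)},\ \|x\|-1\Big).
\]
The map $\pr$ takes $E^+$ isomorphically onto the loops of mean zero. So $\Psi_t$ is a compact perturbation of the linear isomorphism $(x,s,\xi)\mapsto(\pr x+\xi,s)$.

The zeros of $\Psi_t$ are the solutions of $\pr h_t(x)=\gamma_{s,\xi}$ with $x\in S^+$. There are none with $s=0$, since a loop with constant $q$-component has $A=0$. The linear independence of the $\gamma_i$ bounds $s$ and $|\xi|$ at all zeros. So for large $R$ the Leray--Schauder degree of $\Psi_t$ on $U$ is defined and independent of $t$.

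In $\Psi_0$, deform the coefficients $(s_1,\dots,s_m)$ linearly to $(s,0,\dots,0)$. For the same two reasons, no zero reaches $\partial U$. The final map $(\pr x-\xi-s\gamma_1,\ \|x\|-1)$ has exactly one zero in $U$, and it is nondegenerate. Hence the degree is $\pm1$, and $\Psi_1$ has a zero.
\end{proof}

\subsection{The action estimate}

Let $x=(\gamma_{s,\xi},p)\in E$. The derivative $\dot y_i$ vanishes outside $J_i$, and $\gamma_{s,\xi}-s_i\gamma_i$ takes a single value on $J_i$. Hence
\[
\int\omega(x,\dot y_i)\,dt=\int(p\cdot\dot\gamma_i-s_i\gamma_i\cdot\dot\eta_i)\,dt=\int p\cdot\dot\gamma_i\,dt+s_iA(y_i).
\]
The left side is at most $L_{C_i}(y_i)+d_i$, where $d_i=\int_{J_i}\dist(x,C_i)\,|\dot y_i|\,dt$. It follows that
\begin{align*}
A(x)=\sum_i s_i\int p\cdot\dot\gamma_i\,dt
&\le\sum_i\big(s_i(L_{C_i}(y_i)+d_i)-s_i^2A(y_i)\big)
\le\sum_{i:\,s_i>0}\frac{(L_{C_i}(y_i)+d_i)^2}{4A(y_i)}\\
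&\le(1+\ep)\sum_i\frac{L_{C_i}(y_i)^2}{4A(y_i)}+N\sum_{i:\,s_i>0}\int_{J_i}\dist(x,C_i)^2\,dt ,
\end{align*}
where $N$ depends only on $\ep$ and the loops $y_i$.

The set $\bigcup_i(P_i\setminus\interior C_i)$ is closed, is disjoint from $K$, and has bounded complement. Let $\chi:\C^n\to[0,1]$ be smooth, equal to $1$ on this set and to $0$ near $K$. For large $a\notin\pi\Z$, the function $F=\chi\cdot a(|z|^2+1)$ lies in $\mathcal F$ and satisfies $F\ge N\dist(\cdot,C_i)^2$ on $P_i$ for every $i$.

By \eqref{eq_slab}, the last term in the estimate above is at most $\int F(x)\,dt$. So \eqref{eq_yi} gives
\[
\mathcal A_F(x)\le(1+\ep)\sum_i\big(c_\EHZ(\conv(K\cap P_i))+\ep\big).
\]
By Lemma \ref{lem_link} the same bound holds for $\nu(F)$, and by Lemma \ref{lem_HZ} it holds for $c_\HZ(K)$. Let $\ep\to0$. \qed

\section{Proof of Proposition \ref{prop_fan}}

As in Section 3, multiplication by a cube reduces the statement to $n=2$. Use coordinates $(z_0,q,p)$, and put $\ell_j=-3u_j$, so that $g=\max_j\ell_j$. Let
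\[
K=\{g(z_0)\le1,\quad|p-g(z_0)|\le\ep,\quad|q|\le1/\ep\}.
\]
Each $K_j=K\cap\{g=\ell_j\}$ is a convex polytope. On $K_j$ we have
\[
0\le p+3u_j+\ep\le2\ep,\qquad0\le\ep(u_{j+1}+1/3)\le\ep .
\]
These two functions have bracket $3\ep$, so $c(K_j)\le3\ep/2$ by Lemma \ref{lem_triangle}.

Choose a smooth function $\tilde g$ on the plane with $|\tilde g-g|\le\ep/2$. The Hamiltonian $-q\,\tilde g(z_0)$ has a complete flow. Its time-one map preserves $q$ and $\tilde g$, and increases $p$ by $\tilde g(z_0)$. It therefore takes
\[
\{g\le1/2\}\times\{|q|\le1/\ep,\ |p|\le\ep/2\}
\]
into $K$. This set is the product of a triangle of area $1/8$ and a rectangle of area $2$, so every ball of capacity less than $1/8$ embeds symplectically in it. Hence $c(K)\ge1/8$. \qed

\end{document}
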